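\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{claimproof}{\noindent\textit{Proof of Claim \theclaim:}}{\hfill$\lrcorner$\par\medskip}

\newcommand{\CVC}{\textsc{Connected Vertex Cover}\xspace}
\newcommand{\CFVS}{\textsc{Connected Feedback Vertex Set}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cc}{\mathsf{cc}}
\renewcommand{\hom}{\mathsf{hom}}
\renewcommand{\phi}{\varphi}

\title{Connected Vertex Cover in $P_t$-free graphs and in tame classes\\ in quasipolynomial time}
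\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{connected vertex cover} is a set of vertices that meets every edge and induces a connected subgraph.
It has been open whether finding a smallest one is \NP-hard in $P_t$-free graphs for some $t$, and the same question has been open for connected feedback vertex sets.

We show that \CVC can be solved in quasipolynomial time in graphs that exclude a fixed subdivision of $K_{2,k}$ as an induced minor.
The algorithm covers $P_t$-free graphs, graphs without long induced cycles, and all classes with polynomially many minimal separators.
It completes the classification of the problem in $F$-free graphs into quasipolynomial and \NP-hard cases.
In contrast, we show that \CFVS is \NP-hard in $P_8$-free graphs.
\end{abstract}

\tableofcontents

\section{Introduction}

Many covering problems on graphs have a variant in which the solution is required to be connected.
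The basic example is \CVC, which asks for a smallest set of vertices that meets every edge and induces a connected subgraph.
In \CFVS, the set has to meet every cycle instead.
Both problems are \NP-hard, so one would like to know which restrictions on the input make them tractable.

The standard test case is that of \emph{$F$-free} graphs, which have no induced subgraph isomorphic to a fixed graph $F$.
For most $F$, the restriction does not help.

\begin{theorem}[Munaro~\cite{Munaro17}]\label{thm:munaro}
\CVC is \NP-hard in line graphs and, for every fixed $g$, in graphs of girth at least $g$.
\end{theorem}

Hence the problem is \NP-hard in $F$-free graphs whenever $F$ contains a cycle or an induced claw.
Every other graph $F$ is a \emph{linear forest}, i.e., a disjoint union of paths, and so it is an induced subgraph of the $t$-vertex path $P_t$ for some $t$.
Here only special cases have been solved.
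For fixed $s$, \CVC can be solved in polynomial time in $sP_2$-free graphs~\cite{CHJMP18} and in $(sP_1+P_5)$-free graphs~\cite{JPP20}.
\CFVS can be solved in polynomial time in $sP_2$-free graphs~\cite{CHJMP18}, and in $P_4$-free and $(sP_1+P_3)$-free graphs~\cite{DFJPPR20}.
This line of work left the following question open.

\begin{question}[see \cite{JPP20,DFJPPR20}]\label{q:main}
Is there a constant $t$ such that \CVC is \NP-hard in $P_t$-free graphs? Is there such a constant for \CFVS?
\end{question}

Without the connectivity requirement, both answers are negative unless all of \NP can be solved in quasipolynomial time.
Indeed, \textsc{Vertex Cover} and \textsc{Feedback Vertex Set} have quasipolynomial algorithms in $P_t$-free graphs~\cite{GL20,PPR21,GLPPR21}, and even in graphs without long induced cycles~\cite{GLPPR21}.
They also have polynomial algorithms in every \emph{tame} class, i.e., a class whose $n$-vertex members have $n^{\Oh(1)}$ minimal separators~\cite{FTV15}.
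Examples of tame classes are circle graphs~\cite{KKW98} and weakly chordal graphs~\cite{BT01}.

These algorithms look for the complement of the solution, which is a sparse induced subgraph, and can impose rich conditions on it.
They do not track the connectivity of the deleted vertices, which may form a dense graph.
Accordingly, the known algorithms for \CVC use additional structure, such as chordality~\cite{EGM10} or a given decomposition of bounded mim-width~\cite{BK21}.
We are not aware of an earlier quasipolynomial algorithm even for $P_6$-free graphs.

We answer both parts of Question~\ref{q:main}, and the answers differ.
For $k,t\geq 2$, let $\Theta_{k,t}$ consist of two vertices joined by $k$ internally disjoint paths, each with $t$ internal vertices.

\begin{theorem}\label{thm:main}
Let $k,t\geq 2$, and let $G$ be an $n$-vertex graph that does not contain $\Theta_{k,t}$ as an induced minor.
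Given $G$, $k$, and $t$, one can find a minimum connected vertex cover of $G$, and count the connected vertex covers of each size, in deterministic time $n^{\Oh(k^4t^6\log^5 n)}$.
If $G$ is $P_t$-free, then time $n^{\Oh(t^4\log^2 n)}$ suffices.
\end{theorem}

For fixed $t$, the last bound matches that of Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{PPR21} for \textsc{Vertex Cover}.
Together with Theorem~\ref{thm:munaro}, it gives a complete classification.

\begin{corollary}\label{cor:dichotomy}
If $F$ is a linear forest, then \CVC in $F$-free graphs can be solved in time $n^{\Oh(\log^2 n)}$.
For every other graph $F$, it is \NP-hard.
\end{corollary}

The first bound of Theorem~\ref{thm:main} reaches the other classes mentioned above (see Lemma~\ref{lem:classes}).

\begin{corollary}\label{cor:classes}
\CVC can be solved in time $n^{\Oh(\log^5 n)}$ in graphs whose induced cycles have bounded length, and in time $n^{\Oh(\log^9 n)}$ in every tame class.
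\end{corollary}

For feedback vertex sets, the connectivity requirement does make the problem hard.

\begin{theorem}\label{thm:hard}
\CFVS is \NP-hard in $P_8$-free graphs.
\end{theorem}

Our algorithms are not polynomial.
Thus they rule out \NP-hardness under the assumption that \NP cannot be solved in quasipolynomial time, which is stronger than $\mathsf{P}\neq\NP$.

\paragraph{Technical overview.}
We first turn connectivity into a local condition.
Color an independent set $I$ with $0$, and give each component of $G-I$ one of the colors $1,\ldots,q$.
Such colorings are the homomorphisms from $G$ to a star with $q$ leaves and a loop at each leaf.
Their number is a polynomial in $q$, whose linear coefficient counts the connected vertex covers.
This reduction is related to the Cut\&Count method~\cite{CNPPRW22} and to the subgraph component polynomial~\cite{TAM11}.

Two distinct vertices of this star have at most one common neighbor.
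Hence, as in $3$-coloring, a vertex that sees two colors has its own color determined.
This property of a fixed target graph was exploited in $P_t$-free graphs in~\cite{GORSSS19,OR21}.
Our target grows with $n$, but its size will affect only the base of the running time.
We count the homomorphisms by branching on colors until all components of the uncolored part have at most $n/2$ vertices, and then we recurse.
The vertices to branch on are chosen as in~\cite{GL20,PPR21}, and for $P_t$-free graphs this kind of branching is enough.

For the general case, the key idea comes from the recent algorithm of Rz\k{a}\.zewski~\cite{Rz26} for \textsc{List 3-Coloring} in tame classes.
He separates two sets $A$ and $B$ by alternating two moves: destroy the short paths between them, and then enlarge one of them so that at most half as many vertices lie in between.
His first move guesses minimal vertex covers of an auxiliary graph, and needs a bound on the number of minimal separators.
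We have no such bound, and for counting we also need disjoint cases.
Instead, we keep $A$ and $B$ at distance more than $t$.
Then $k$ pairwise non-adjacent paths between them would form $\Theta_{k,t}$, so some vertex is adjacent to a large fraction of the short paths, and we can branch on it.

We use the halving move a second time, to show that $\Oh(kt\log n)$ balls of radius $t+1$ form a balanced separator.
(For thetas with three paths, balanced separators dominated by few vertices were obtained in~\cite{CMPRR26}.)
We then collect $\Oh(\log n)$ such separators so that no vertex is close to all of them.
Every ball of the last separator is far from one of the earlier separators, and can be cut off from it.
Afterwards no component meets all the separators, so no component is large.

\section{Preliminaries}

We write $\log$ for the logarithm to base $2$, and $[q]$ for $\{1,\ldots,q\}$.

\paragraph{Graph theory.}
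Input graphs are finite and simple, and $\cc(G)$ is the number of components of $G$.
We identify a component with its vertex set.
A set of vertices is \emph{connected} if it is nonempty and induces a connected subgraph.
Two sets \emph{touch} if they intersect or are joined by an edge, and otherwise they are \emph{anticomplete}.
By $N^r_G[X]$ we denote the set of vertices at distance at most $r$ from $X$ in $G$, and we put $N[X]=N^1_G[X]$ when $G$ is clear.
For a single vertex $x$, the set $N^r_G[x]$ is a \emph{ball} of radius $r$.

An \emph{induced minor} of $G$ is obtained by deleting vertices and contracting edges.
Each of its vertices corresponds to a connected \emph{branch set} in $G$.
We say that $G$ \emph{excludes} $\Theta_{k,t}$ if $\Theta_{k,t}$ is not an induced minor of $G$.
This property passes to induced subgraphs.

A \emph{minimal separator} is an inclusion-minimal set that separates two given vertices and contains neither of them.
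Deleting vertices does not increase the number of minimal separators~\cite{GL23}.

\begin{lemma}\label{lem:classes}
Let $k,t\geq 2$.
A graph with no induced cycle on at least $2t+2$ vertices, in particular a $P_t$-free graph, excludes $\Theta_{2,t}$.
A graph with fewer than $2^k$ minimal separators excludes $\Theta_{k,2}$.
\end{lemma}
\begin{proof}
The graph $\Theta_{2,t}$ is a cycle on $2t+2$ vertices.
Undoing an edge contraction turns an induced cycle into an induced cycle that is at least as long, which gives the first statement.

Suppose that $G$ contains $\Theta_{k,2}$ as an induced minor, with branch sets $A,X_i,Y_i,B$ along the $i$-th path.
Let $G'$ be induced by all branch sets, and fix $a\in A$ and $b\in B$.
For $J\subseteq[k]$, the set $\bigcup_{i\in J}X_i\cup\bigcup_{i\notin J}Y_i$ separates $a$ from $b$ in $G'$, so it contains a minimal such set $S_J$.
As $A\cup X_i\cup Y_i\cup B$ is connected, $S_J$ meets $X_i\cup Y_i$ for every $i$.
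Thus $S_J$ determines $J$, and $G'$ has at least $2^k$ minimal separators. So does $G$.
\end{proof}

Corollary~\ref{cor:classes} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:classes}; for tame classes we take $k=\Oh(\log n)$ and $t=2$.

\paragraph{Homomorphisms.}
A \emph{target} is a graph $H$ in which loops are allowed; a vertex with a loop is its own neighbor.
We call its vertices \emph{colors}.
A target is \emph{square-free} if any two distinct colors have at most one common neighbor.
A \emph{homomorphism} from $G$ to $H$ is a map $f\colon V(G)\to V(H)$ that sends edges to edges.
Given integer weights $w_v(a)$ for $v\in V(G)$ and $a\in V(H)$, we define
\[
\hom(G,H,w)=\sum_{f}\ \prod_{v\in V(G)}w_v(f(v)),
\]
where $f$ ranges over all homomorphisms from $G$ to $H$.

Until the end of Section~\ref{sec:main}, $G$ is a graph with $n\geq 2$ vertices that excludes $\Theta_{k,t}$, and $H$ is a square-free target. We put
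\[
\nu=n+|V(H)|,\qquad d=t+1,\qquad h=\lfloor\log n\rfloor+1,\qquad K=2kth+1.
\]
Note that $n<2^h$.

\paragraph{Partial colorings.}
A \emph{partial coloring} $\phi$ is a homomorphism from an induced subgraph of $G$ to $H$.
Let $G_\phi$ be the subgraph induced by the uncolored vertices.
A vertex \emph{sees} the colors of its colored neighbors, and $\phi$ is \emph{reduced} if every uncolored vertex sees at most one color.

Suppose that an uncolored vertex $u$ sees two distinct colors.
Every homomorphism extending $\phi$ maps $u$ to their common neighbor, which is unique if it exists.
So we give $u$ this color.
If it does not exist, or the result is not a homomorphism, we discard $\phi$.
To \emph{reduce} $\phi$ is to apply this rule exhaustively.
This takes polynomial time and preserves the set of homomorphisms extending $\phi$.

A family of reduced partial colorings \emph{splits} $\phi$ if all its members extend $\phi$, and every homomorphism from $G$ to $H$ that extends $\phi$ extends exactly one member.
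We say that we can split $\phi$ \emph{at cost $c$} if we can compute such a family in time $\nu^{\Oh(c)}$, where the hidden constant is absolute.
The size of the family obeys the same bound.
If every member is split further, the resulting family again splits $\phi$, and the costs add up.

To \emph{branch on} an uncolored vertex $v$, we try each color for $v$, discard the maps that are not homomorphisms, and reduce the others.
The resulting \emph{children} split $\phi$.

\paragraph{Heavy vertices.}
The following notions adapt the buckets of~\cite{PPR21}.
Let $\phi$ be reduced.
Put $\lambda(u)=0$ if $u$ is colored, $\lambda(u)=1$ if $u$ is uncolored and sees a color, and $\lambda(u)=2$ otherwise.
These values never increase when $\phi$ is extended.
The \emph{weight} of a set $R$ of vertices is $\omega(R)=\prod_{u\in R}\lambda(u)$.
It is positive if and only if $R$ is entirely uncolored.

A \emph{bucket} $\cB$ is a family of nonempty vertex sets, and $\omega(\cB)$ is the sum of their weights.
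The \emph{share} of a vertex $v$ in $\cB$ is the fraction of $\omega(\cB)$ contributed by the members that meet $N[v]$; it is $0$ if $\omega(\cB)=0$.
Given a nonempty list of buckets, an uncolored vertex is \emph{$\gamma$-heavy} if its average share in these buckets is at least $\gamma$.

\begin{lemma}\label{lem:heavy}
Let $\phi$ be reduced, let $0<\gamma\leq 1$, and consider a nonempty list of at most $n^2$ buckets whose members have at most $\ell$ vertices each.
At cost $\Oh(\ell\gamma^{-1}\log n)$, we can split $\phi$ into partial colorings under which no vertex is $\gamma$-heavy.
\end{lemma}
\begin{proof}
We branch on a $\gamma$-heavy vertex as long as there is one, and output the partial colorings that have none.
Let $b$ be the number of buckets, and consider the potential $\Psi=\sum_{\cB}\ln(1+\omega(\cB))$.
A bucket has at most $n^\ell$ members, so $0\leq\Psi\leq b\ln(1+(2n)^\ell)$. Branching never increases $\Psi$.

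\begin{claim}\label{cl:drop}
When we branch on a $\gamma$-heavy vertex $v$, in all children but at most one the potential drops by at least $\gamma b/8$.
\end{claim}
\begin{claimproof}
Consider the pairs $(\cB,R)$ such that $R\in\cB$ has positive weight and meets $N[v]$.
Give such a pair mass $\omega(R)/\omega(\cB)$, and choose a vertex $u_R\in R\cap N[v]$.
The total mass $M$ is at least $\gamma b$.

Say that the pair \emph{resists} a color $a$ if $u_R\neq v$ and $u_R$ already sees $a$.
If it does not resist $a$, then $\lambda(u_R)$, and hence $\omega(R)$, is at least halved in the child where $v$ gets color $a$.
Indeed, either $u_R=v$, or $u_R$ sees its first color, or it sees a second color and is therefore colored during the reduction.

Each pair resists at most one color, so at most one color is resisted by pairs of total mass more than $M/2$.
Let $a$ be any other color, and let $m_{\cB}$ be the mass of the pairs $(\cB,R)$ that do not resist $a$.
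In the child for $a$, the weight of $\cB$ drops by at least $m_{\cB}\,\omega(\cB)/2$.
If $m_{\cB}>0$, then $\omega(\cB)\geq 1$, so $\ln(1+\omega(\cB))$ drops by at least
\[
\frac{m_{\cB}\,\omega(\cB)}{2(1+\omega(\cB))}\geq\frac{m_{\cB}}{4}.
\]
The claim follows, as $\sum_{\cB}m_{\cB}\geq M/2$.
\end{claimproof}

Mark an edge of the branching tree if the potential drops along it by at least $\gamma b/8$.
A path from the root has at most $n$ edges, of which at most $s=8\gamma^{-1}\ln(1+(2n)^\ell)$ are marked.
By Claim~\ref{cl:drop}, a node is determined by its depth and by the positions and colors of the marked edges above it.
So the tree has at most $(n+1)(n|V(H)|+1)^s=\nu^{\Oh(s)}$ nodes.
Each is processed in time $\nu^{\Oh(\ell)}$.
\end{proof}

\section{Separating two sets}\label{sec:cut}

A \emph{channel} is a triple $(A,B,Z)$ of pairwise disjoint vertex sets such that $A$ and $B$ are connected and their distance in $G[A\cup B\cup Z]$ is at least $d$ (possibly infinite).
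A \emph{link} of the channel is the set of internal vertices of a path from $A$ to $B$ whose internal vertices all lie in $Z$.
Every link has at least $t$ vertices.
A link is \emph{short} if it has at most $2t-1$ vertices.
Two observations will be used without comment: replacing $Z$ by a subset gives a channel, and every connected subset of $A\cup B\cup Z$ that meets both $A$ and $B$ contains a link.

The goal of this section is the following counterpart of the separation theorem of~\cite{Rz26}.

\begin{theorem}\label{thm:cut}
Let $\phi$ be reduced, and let $(A,B,Z)$ be a channel with $Z\subseteq V(G_\phi)$.
At cost $\Oh(kt^2\log^2 n)$, we can split $\phi$ into partial colorings under which every link of $(A,B,Z)$ contains a colored vertex.
\end{theorem}

The sets $A$ and $B$ may contain both colored and uncolored vertices.

\subsection{Short links}

\begin{lemma}\label{lem:links}
No channel has $k$ pairwise anticomplete links.
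\end{lemma}
\begin{proof}
Suppose that $R_1,\ldots,R_k$ are such links of $(A,B,Z)$.
Replace $R_i$ by the interior of a shortest path from $A$ to $B$ in $G[A\cup B\cup R_i]$.
Now $R_i$ induces a path on at least $t$ vertices.
Only its first vertex has a neighbor in $A$, and only its last vertex has a neighbor in $B$.
Delete all vertices outside $A\cup B\cup R_1\cup\dots\cup R_k$, contract $A$ and $B$ to single vertices, and contract each $R_i$ to a path on $t$ vertices.
The result is $\Theta_{k,t}$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:short}
For every family $\mathcal{R}$ of short links of a channel, there is a set $Y\subseteq\bigcup\mathcal{R}$ of at most $2kt$ vertices such that every member of $\mathcal{R}$ meets $N[Y]$.
\end{corollary}
\begin{proof}
Take the union of a maximal subfamily of pairwise anticomplete links, and apply Lemma~\ref{lem:links}.
\end{proof}

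\subsection{From short links to all links}

The next lemma is the halving step of Rz\k{a}\.zewski~\cite{Rz26}, with his distances $3$ and $5$ replaced by $t+1$ and $2t+1$.
We include the proof for completeness.

\begin{lemma}\label{lem:halving}
Given a channel $(A,B,Z)$ with no short link, one can find in polynomial time a channel $(A',B',Z')$ such that $Z'\subseteq Z$, $|Z'|\leq|Z|/2$, and every link of $(A,B,Z)$ contains a link of $(A',B',Z')$.
\end{lemma}
\begin{proof}
All distances in this proof are measured in $J=G[A\cup B\cup Z]$.
The distance between $A$ and $B$ is at least $2t+1$.
Hence the connected set $Q=N^t_J[B]$ is at distance at least $t+1$ from $A$.
Let $C$ be the component of $J-Q$ that contains $A$.
It avoids $Q$, so it is at distance at least $t+1$ from $B$.
Therefore both
\[
(A,\,Q,\,C\setminus A)\qquad\text{and}\qquad(C,\,B,\,Z\setminus C)
\]
are channels.
Their third entries partition $Z$, and we return one whose third entry has size at most $|Z|/2$.

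Take a path from $A$ to $B$ with interior in $Z$.
Its part up to the first vertex of $Q$ has its interior in $C\setminus A$, which gives a link of the first channel.
Its part from the last vertex of $C$ onwards has its interior in $Z\setminus C$, which gives a link of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
If $Z=\emptyset$, there are no links and we return $\{\phi\}$.
Otherwise, apply Lemma~\ref{lem:heavy} to a single bucket, consisting of all short links, with $\ell=2t$ and $\gamma=1/(2kt)$.
This costs $\Oh(kt^2\log n)$.
Let $\psi$ be a resulting partial coloring.

Suppose that some short link is entirely uncolored under $\psi$.
Apply Corollary~\ref{cor:short} to the family of all such links.
It gives at most $2kt$ uncolored vertices whose shares sum to at least $1$.
One of them is $\gamma$-heavy, a contradiction.

Thus the channel $(A,B,Z\cap V(G_\psi))$ has no short link.
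We apply Lemma~\ref{lem:halving} to it, and recursively split $\psi$ for the obtained channel $(A',B',Z')$.
If a link of $(A,B,Z)$ has no vertex colored by $\psi$, then it contains a link of $(A',B',Z')$, and by induction the recursive call colors one of its vertices.
As $|Z|<2^h$, the third entry is empty after at most $h$ levels, so the total cost is $\Oh(kt^2\log^2 n)$.
\end{proof}

\subsection{Balanced separators}

The same recursion, without branching, gives a structural statement.

\begin{lemma}\label{lem:static}
For every channel $(A,B,Z)$ there is a set $Y\subseteq Z$ with $|Y|\leq K-1$ such that every link meets $N[Y]$.
\end{lemma}
\begin{proof}
We show by induction on $j$ that $2ktj$ vertices suffice if $|Z|<2^j$; the lemma is the case $j=h$.
For $j=0$ there are no links.
For $j\geq 1$, let $Y_1$ be given by Corollary~\ref{cor:short} for the family of all short links.
The channel $(A,B,Z\setminus N[Y_1])$ has no short link.
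Apply Lemma~\ref{lem:halving} to it, and let $Y_2$ be given by the induction hypothesis for the obtained channel.
Every link of $(A,B,Z)$ that avoids $N[Y_1]$ meets $N[Y_2]$, so we can take $Y=Y_1\cup Y_2$.
\end{proof}

Call a set \emph{large} if it has more than $n/2$ vertices.
Any two large subsets of $V(G)$ intersect.

\begin{lemma}\label{lem:separator}
Every induced subgraph $G'$ of $G$ has a set $X$ of at most $K$ vertices such that $G'-N^d_{G'}[X]$ has no large component.
\end{lemma}
\begin{proof}
We work in $G'$, and suppose that there is no such set.
Then for every $X$ with $|X|\leq K$, the graph $G'-N[X]$ has a unique large component $\beta(X)$.
Note that $\beta(X')\subseteq\beta(X)$ whenever $X\subseteq X'$.

Call a set \emph{avoidable} if it is disjoint from $\beta(X)$ for some $X$ with $|X|\leq K-1$.
The connected set $\beta(\emptyset)$ is not avoidable.
Let $A$ be an inclusion-minimal connected set that is not avoidable.
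Choose $v\in A$ such that $A\setminus\{v\}$ is connected or empty.
Then $A\setminus\{v\}$ is avoidable, and by adding $v$ to a set witnessing this, we get $X$ with $|X|\leq K$ and $A\cap\beta(X)=\emptyset$.

Let $B$ be the large component of $G'-N^d_{G'}[X]$, so that $B\subseteq\beta(X)$.
A path from $B$ to $A$ has to leave $\beta(X)$, and hence visits $N[X]$.
As $B$ is at distance at least $d+1$ from $X$, the path has length at least $d$.
Thus $(A,B,V(G')\setminus(A\cup B))$ is a channel.

Let $Y$ be given by Lemma~\ref{lem:static} for this channel.
The connected set $\beta(Y)$ meets $B$, because both are large, and it contains no link.
So it is disjoint from $A$.
As $|Y|\leq K-1$, the set $A$ is avoidable, a contradiction.
\end{proof}

\section{Making balls light}

To apply Theorem~\ref{thm:cut}, we need sets that are far apart.
In this section we show that branching can remove all balls that contain a large part of a given set.
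We begin with a sampling argument of the kind used by Korhonen and Lokshtanov~\cite{KL24}.
Paths are identified with their vertex sets.

\begin{lemma}\label{lem:sampling}
Let $W\subseteq V(G)$ be nonempty.
For each $(u,u')\in W^2$, fix a probability distribution on paths from $u$ to $u'$ with at most $\ell$ vertices.
Let $R$ be obtained by choosing $(u,u')\in W^2$ uniformly at random, and then a path from its distribution.
Then some vertex $v$, lying on a path of positive probability, satisfies
\[
\Pr\bigl[R\cap N[v]\neq\emptyset\bigr]\geq\frac{1}{\ell m^2},\qquad\text{where } m=k(t+2).
\]
\end{lemma}
\begin{proof}
Suppose not.
Put $s=t+2$ and $T=\Theta_{k,t+1}$.
Orient the $k$ paths of $T$ from one common end to the other, and let $e_{i,1},\ldots,e_{i,s}$ be the consecutive edges of the $i$-th path.
Thus $T$ has $m$ edges.
Map each vertex $x$ of $T$ to a uniformly random vertex $f(x)\in W$, independently.
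Then, independently for each edge $e_{i,j}=xy$, draw a path $R_{i,j}$ from the distribution for $(f(x),f(y))$.

If two edges of $T$ have no common end, their paths are independent copies of $R$.
Conditioning on one of the paths and summing over its vertices, we see that they touch with probability less than $1/m^2$.
So we can fix an outcome in which any two edges with no common end have anticomplete paths.

Let $V_j=\bigcup_{i\in[k]}R_{i,j}$ for $j\in[s]$.
The sets $V_j$ and $V_{j'}$ are anticomplete whenever $|j-j'|\geq 2$.
Put $A=V_1$, $B=V_s$, and $Z=(V_2\cup\dots\cup V_{s-1})\setminus(A\cup B)$.
Each of $A$ and $B$ is a union of paths with a common vertex, so it is connected.
Label every vertex of $A\cup B\cup Z$ by the index of a set $V_j$ containing it, using $1$ on $A$ and $s$ on $B$.
Adjacent vertices have labels differing by at most $1$.
So the distance between $A$ and $B$ in $G[A\cup B\cup Z]$ is at least $s-1=d$, and $(A,B,Z)$ is a channel.

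For each $i$, the set $R_{i,2}\cup\dots\cup R_{i,s-1}$ is connected and meets both $A$ and $B$, so it contains a link.
These $k$ sets are pairwise anticomplete, which contradicts Lemma~\ref{lem:links}.
\end{proof}

\begin{lemma}\label{lem:light}
Let $\phi$ be reduced, let $U\subseteq V(G)$, let $\rho\geq 1$ be an integer, and let $0<\delta\leq 1$.
At cost $\Oh(k^2t^2\rho^2\delta^{-2}\log n)$, we can split $\phi$ into partial colorings $\psi$ such that every ball of radius $\rho$ in $G_\psi$ contains at most $\delta|U|$ vertices of $U$.
\end{lemma}
\begin{proof}
We may assume that $U\neq\emptyset$.
Put $\ell=2\rho+1$, $m=k(t+2)$, and $\gamma=\delta^2/(\ell m^2)$.
For each $(u,u')\in U^2$, form a bucket of all paths from $u$ to $u'$ with at most $\ell$ vertices; for $u=u'$ this is the one-vertex path.
Apply Lemma~\ref{lem:heavy} to these buckets. The cost is as claimed.

Let $\psi$ be a resulting partial coloring, and suppose that a ball of radius $\rho$ in $G_\psi$ contains a set $W\subseteq U$ with $|W|>\delta|U|$.
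Then the bucket of every pair in $W^2$ has positive weight.
Apply Lemma~\ref{lem:sampling}, drawing paths from each bucket with probabilities proportional to their weights.
We get an uncolored vertex whose average share in the buckets indexed by $W^2$ is at least $1/(\ell m^2)$.
These buckets form more than a $\delta^2$ fraction of all buckets, so the vertex is $\gamma$-heavy, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We derive Theorem~\ref{thm:main} from a general counting result, in which the target is part of the input.

\begin{theorem}\label{thm:count}
Let $G$ be a graph with $n\geq 2$ vertices that excludes $\Theta_{k,t}$, let $H$ be a square-free target, and let $w$ consist of integers with at most $L$ bits each.
Then $\hom(G,H,w)$ can be computed in time $\nu^{\Oh(k^4t^6\log^5 n)}\cdot L^{\Oh(1)}$, where $\nu=n+|V(H)|$.
If $G$ is $P_t$-free, then time $\nu^{\Oh(t^4\log^2 n)}\cdot L^{\Oh(1)}$ suffices.
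\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:count}]
For $q\geq 1$, let $H_q$ have colors $0,1,\ldots,q$, with an edge $0i$ and a loop at $i$ for each $i\in[q]$.
The neighborhood of $0$ is $[q]$, and that of $i\in[q]$ is $\{0,i\}$.
So $H_q$ is square-free.

A map $f\colon V(G)\to V(H_q)$ is a homomorphism if and only if $I=f^{-1}(0)$ is independent and $f$ is constant on each component of $G-I$.
Hence, with $w_v(0)=x$ and $w_v(i)=1$ for all $v\in V(G)$ and $i\in[q]$,
\[
\hom(G,H_q,w)=\sum_{I\text{ independent}}x^{|I|}\,q^{\cc(G-I)}.
\]
The right-hand side is a polynomial of degree at most $n$ in each of $x$ and $q$.
We evaluate it for all $x,q\in[n+1]$ by Theorem~\ref{thm:count}, where $\nu\leq 2n+2$, and obtain its coefficients by interpolation.
The coefficient of $x^jq^1$ is the number of connected vertex covers with $n-j$ vertices.

Setting $w_v(0)=0$ restricts the count to covers that contain $v$.
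To find a minimum cover, if one exists, we go through the vertices and impose this restriction whenever some cover of minimum size survives it.
The vertices for which it was imposed form a minimum connected vertex cover.
\end{proof}

Theorem~\ref{thm:count} in turn rests on the following lemma.

\begin{lemma}\label{lem:branching}
At cost $\Oh(k^4t^6\log^4 n)$, we can split the empty partial coloring into partial colorings $\psi$ such that $G_\psi$ has no large component.
If $G$ is $P_t$-free, then cost $\Oh(t^4\log n)$ suffices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:count} assuming Lemma~\ref{lem:branching}]
Let $\Phi$ be the family given by Lemma~\ref{lem:branching}.
For $\psi\in\Phi$ and an uncolored vertex $u$, put $w^\psi_u(a)=w_u(a)$ if $a$ is adjacent in $H$ to every color that $u$ sees, and $w^\psi_u(a)=0$ otherwise.
Every homomorphism extends exactly one member of $\Phi$, so
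\[
\hom(G,H,w)=\sum_{\psi\in\Phi}\ \prod_{v\notin V(G_\psi)}w_v(\psi(v))\ \prod_{\Gamma}\hom(G[\Gamma],H,w^\psi),
\]
where $\Gamma$ ranges over the components of $G_\psi$.
We compute the last factors recursively, and handle one-vertex graphs directly.
The number of vertices at least halves with each level, so there are $\Oh(\log n)$ levels.
Each call makes at most $n|\Phi|$ further calls, and all numbers have $\Oh(n(L+\log\nu))$ bits.
This gives both time bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branching}]
If $G$ is $P_t$-free, then we can take $k=2$ by Lemma~\ref{lem:classes}, and every component of an induced subgraph is a ball of radius $t$ in that subgraph.
So it is enough to apply Lemma~\ref{lem:light} with $U=V(G)$, $\rho=t$, and $\delta=1/2$.
We turn to the general case.
After each split, the procedure continues separately with every obtained partial coloring.

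\medskip
\noindent\textbf{Collecting separators.}
Put $U_0=V(G)$. For $i=1,\ldots,h$, we do the following.
\begin{enumerate}
\item Apply Lemma~\ref{lem:light} to the current partial coloring, with $U=U_{i-1}$, $\rho=3d$, and $\delta=1/(2K)$.
Let $G_i$ be the subgraph induced by the vertices that are uncolored afterwards.
\item By exhaustive search, find $X_i\subseteq V(G_i)$ with $|X_i|\leq K$ such that $G_i-N^d_{G_i}[X_i]$ has no large component.
Such a set exists by Lemma~\ref{lem:separator}.
\item Put $U_i=U_{i-1}\cap N^{3d}_{G_i}[X_i]$.
\end{enumerate}
Note that $V(G_1)\supseteq\dots\supseteq V(G_h)$.

\begin{claim}\label{cl:far}
For every vertex $c$ of $G_h$ there is an index $i(c)\in[h]$ such that the distance between $c$ and $X_{i(c)}$ in $G_{i(c)}$ exceeds $3d$.
\end{claim}
\begin{claimproof}
The set $U_i$ is covered by at most $K$ balls of radius $3d$ in $G_i$, each containing at most $|U_{i-1}|/(2K)$ vertices of $U_{i-1}$.
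Hence $|U_i|\leq|U_{i-1}|/2$, and $U_h=\emptyset$ because $n<2^h$.
So there is $i$ with $c\in U_{i-1}\setminus U_i$, and this index has the required property.
\end{claimproof}

\noindent\textbf{Cutting.}
We go through the at most $K^2$ pairs $(c,x)$ with $c\in X_h$ and $x\in X_{i(c)}$.
For such a pair, put
\[
A=N^d_{G_{i(c)}}[x],\qquad B=N^d_{G_h}[c],
\]
and let $Z$ be the set of currently uncolored vertices outside $A\cup B$.
The sets $A$ and $B$ are connected, and $A\cup B\cup Z\subseteq V(G_{i(c)})$.
By Claim~\ref{cl:far}, the distance between $A$ and $B$ in $G_{i(c)}$ exceeds $3d-2d=d$.
So $(A,B,Z)$ is a channel, and we apply Theorem~\ref{thm:cut} to it.
After the last pair, we output the current partial coloring $\psi$.

\begin{claim}
The graph $G_\psi$ has no large component.
\end{claim}
\begin{claimproof}
Suppose that $\Gamma$ is one.
For every $i\in[h]$, it is a large connected set in $G_i$, so it meets $N^d_{G_i}[X_i]$.
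Thus it meets $N^d_{G_h}[c]$ for some $c\in X_h$, and it also meets $N^d_{G_{i(c)}}[x]$ for some $x\in X_{i(c)}$.
Let $(A,B,Z)$ be the channel used for the pair $(c,x)$.
All vertices of $\Gamma$ were uncolored at that time, so $\Gamma\subseteq A\cup B\cup Z$.
Hence $\Gamma$ contains a link of this channel.
By Theorem~\ref{thm:cut}, this link has a colored vertex, a contradiction.
\end{claimproof}

\noindent\textbf{Cost.}
Recall that $K=\Oh(kt\log n)$.
Each of the $h$ applications of Lemma~\ref{lem:light} costs $\Oh(k^2t^4K^2\log n)=\Oh(k^4t^6\log^3 n)$, and each search for $X_i$ costs $\Oh(K)$.
The applications of Theorem~\ref{thm:cut} cost $\Oh(K^2\cdot kt^2\log^2 n)=\Oh(k^3t^4\log^4 n)$ together.
The total is $\Oh(k^4t^6\log^4 n)$.
\end{proof}

\section{Hardness of Connected Feedback Vertex Set}

The reduction uses a set $A$ that must avoid the solution and a set $B$ that must belong to it.
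Edges between these sets affect neither the remaining forest nor the connectivity of the solution.
We add all of them, and this destroys the long induced paths.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from satisfiability of CNF formulas in which every variable occurs at most three times, which is \NP-complete~\cite{Tovey84}.
We may assume that the formula has a clause.
Two occurrences are \emph{opposite} if they are a positive and a negative occurrence of the same variable.
Each variable has at most two pairs of opposite occurrences.

\medskip
\noindent\textbf{The construction.}
The graph $G$ consists of the following parts.
\begin{itemize}
\item For each occurrence $o$, a triangle $x_oy_oz_o$.
\item For each clause $c$, a triangle $b_cp_cp'_c$, where $b_c$ is adjacent to $y_o$ for all occurrences $o$ in $c$.
\item One more triangle $b_0p_0p'_0$, where $b_0$ is adjacent to all vertices $x_o$ and $y_o$.
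\item A vertex $a_0$ adjacent to all vertices $x_o$.
\item For each pair $\{o,o'\}$ of opposite occurrences, a vertex $a_{oo'}$ adjacent to $x_o$ and $x_{o'}$.
\end{itemize}
Let $A$ consist of $a_0$ and all $a_{oo'}$, and let $B$ consist of $b_0$ and all $b_c$.
Finally, add all edges between $A$ and $B$.
Let $s\geq 2$ be the number of triangles listed above; they are pairwise disjoint.

\begin{claim}
The formula is satisfiable if and only if $G$ has a connected feedback vertex set of size at most $s$.
\end{claim}
\begin{claimproof}
Given a satisfying assignment, let $S$ consist of $B$, the vertices $y_o$ for true occurrences, and the vertices $x_o$ for false occurrences.
Then $|S|=s$.
The set $S$ is connected, as $b_0$ is adjacent to all of $S\setminus B$ and each $b_c$ has a neighbor in $S\setminus B$.
In $G-S$, the vertices $a_{oo'}$, $y_o$, $z_o$ and the vertices of type $p$ or $p'$ have degree at most $1$.
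The other vertices induce a star centered at $a_0$.
So $G-S$ is a forest.

Conversely, let $S$ be a connected feedback vertex set with $|S|\leq s$.
It has exactly one vertex in each listed triangle, and no vertex in $A$.
Every vertex of $S$ has a neighbor in $S$, so $S$ contains no vertex whose neighbors all lie in its own triangle.
Hence $B\subseteq S$.
For each clause $c$, the neighbor of $b_c$ in $S$ must be some $y_o$ with $o$ in $c$.
Call an occurrence $o$ \emph{active} if $y_o\in S$; then $x_o\notin S$.
Two opposite active occurrences $o,o'$ would leave the cycle $a_0x_oa_{oo'}x_{o'}$ in $G-S$.
So some assignment makes all active occurrences true, and it satisfies the formula.
\end{claimproof}

\begin{claim}
Every induced path $P$ in $G$ has at most $7$ vertices.
\end{claim}
\begin{claimproof}
Suppose first that $P$ meets both $A$ and $B$.
Its vertices in $A\cup B$ induce a complete bipartite graph, so they form a subpath with at most $3$ vertices.
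The components of $G-(A\cup B)$ are cliques, so $P$ has at most $2$ further vertices on each side.

Suppose next that $P$ avoids $B$.
If $P$ contains $a_0$, then each side of $a_0$ starts at some $x_o$ and contains no other vertex of type $x$.
Its second vertex can only be $y_o$, $z_o$, or some $a_{oo'}$, and it cannot continue from there.
So $P$ has at most $5$ vertices.
If $P$ avoids $a_0$, then it has at most $2$ vertices or lies within the vertices created for one variable.
No $y_o$ or $z_o$ is internal, because its two neighbors outside $B$ are adjacent.
This leaves at most three vertices $x_o$ and two vertices $a_{oo'}$ as internal vertices, so $P$ has at most $7$ vertices.

Finally, suppose that $P$ avoids $A$.
If $P$ contains $b_0$, then on each side of $b_0$ only the first vertex can be of type $x$ or $y$.
The longest possible side is then $y_ob_cp_c$ or $y_ob_cp'_c$, so $P$ has at most $7$ vertices.
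If $P$ avoids $b_0$, then its internal vertices lie in a star formed by some $b_c$ and its neighbors $y_o$, because all other vertices have cliques as neighborhoods in $G-A-b_0$.
So $P$ has at most $5$ vertices.
\end{claimproof}

The graph $G$ can be built in polynomial time, and the two claims prove the theorem.
\end{proof}

\section{Conclusion}

Unless \NP can be solved in quasipolynomial time, no linear forest $F$ makes \CVC \NP-hard in $F$-free graphs, whereas $P_8$ already does so for \CFVS.
For the latter problem, our results leave open the cases of $P_5$, $P_6$, and $P_7$.

The graph $\Theta_{k,t}$ in Theorem~\ref{thm:main} cannot be replaced by an arbitrary planar graph, under the same assumption.
Bonnet and Chang~\cite{BC26} proved that \textsc{Max Independent Set}, and hence \textsc{Vertex Cover}, is \NP-hard in graphs excluding the $5\times5$ grid as an induced minor.
Adding a universal vertex keeps this grid excluded, and reduces \textsc{Vertex Cover} to \CVC.

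In tame classes, \textsc{Vertex Cover} has a polynomial algorithm, so a gap between the two problems remains.

\begin{question}
Does \CVC have a polynomial-time algorithm in every tame class, or at least in circle graphs?
\end{question}

Replacing $x$ by $x^{c(v)}$ in the weights $w_v(0)$ extends Theorem~\ref{thm:main} to polynomially bounded positive integer costs $c(v)$.
Interpolation does not handle larger costs efficiently.

\begin{question}
Can a minimum-cost connected vertex cover of a $P_t$-free graph be found in quasipolynomial time when the costs are given in binary?
\end{question}

\end{document}
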